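# An elementary construction of Rayleigh waves on curved anisotropic bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen proved that subsonic Rayleigh waves exist, as ray series to all orders, on the curved free surface of an inhomogeneous anisotropic elastic body. We give a short proof using linear algebra, ordinary differential equations, the implicit function theorem and Plancherel's formula. The necessary half-space theory, including the Barnett–Lothe uniqueness theorem, is derived from one reflection argument. The transport equation is obtained explicitly and involves only first derivatives of the material parameters.

## 1. The theorem

Consider a three-dimensional elastic body with boundary $S$, metric $G$, density $\rho>0$ and real stiffness tensor $C^{pjq\ell}=C^{q\ell pj}=C^{jpq\ell}$, all smooth. We use boundary normal coordinates $(y^1,y^2,r)$, where $r\ge0$ is the distance to $S$. Latin indices run over $1,2,3$ and Greek indices over $1,2$. Repeated indices are summed, and $*$ denotes conjugate transpose.

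With $g=\det G$, define real $3\times3$ matrices
$$
(A^{j\ell})_{pq}=\sqrt g\,C^{pjq\ell},\qquad (\Gamma_\ell)_{pq}=\Gamma^q_{p\ell},\qquad M=\sqrt g\,\rho\,G^{-1},
$$
where $\Gamma^q_{p\ell}$ are the Christoffel symbols. Then $(A^{j\ell})^T=A^{\ell j}$. We assume strong ellipticity: $A^{j\ell}\xi_j\xi_\ell$ is positive definite for real $\xi\ne0$. This follows from the strong convexity assumed in [H].

Let $u$ be the column of covariant components of the displacement. After multiplication by $\sqrt g$, the equation of motion and the condition of zero traction read
$$
M\partial_t^2u-(\partial_j+\Gamma_j^T)A^{j\ell}(\partial_\ell-\Gamma_\ell)u=0,\qquad A^{3\ell}(\partial_\ell-\Gamma_\ell)u\big|_{r=0}=0. \tag{1}
$$

Freeze the coefficients at $(y,0)$. For $\eta\in\mathbb R^2\setminus0$, $c>0$ and $\xi=(\eta_1,\eta_2,s)$, put
$$
A(s)=A^{j\ell}\xi_j\xi_\ell-c^2M=A_0s^2+A_1s+A_2 .
$$
Call $(y,\eta,c)$ *subsonic* if $A(s)$ is positive definite for all real $s$. This is an open condition, since $A_0=A^{33}$ is positive definite.

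Let $D=-i\,d/dz$. Lemma 2 shows that, in the subsonic case, the solutions of $A(D)U=0$ that decay as $z\to+\infty$ are the functions $e^{izQ}v$, $v\in\mathbb C^3$, for a unique matrix $Q$. The *surface impedance* is
$$
Z=-i(A^{33}Q+A^{3\alpha}\eta_\alpha).
$$
It differs from the tensor in [H] by an invertible factor on the left.

Let $\mathcal R$ be the set of $(y,\eta)$ for which the secular equation $\det Z=0$ has a subsonic root $c$. Hansen assumes that $\mathcal R$ contains every $(y,\eta)$ with $\eta\neq0$; we do not need this. Lemma 3 shows that the root $c_R(y,\eta)$ is unique and smooth, and that at this root $N=\ker Z$ is a line.

A *profile* is a smooth $\mathbb C^3$-valued function of $z\ge0$, and possibly of parameters, all of whose derivatives are $O(e^{-\delta z})$ for some $\delta>0$, locally uniformly in the parameters.

**Theorem** (cf. [H, Theorem 8.1]). *There is a smooth matrix function $H(y,\eta)$ on $\{c_R=1\}$ with the following properties.*

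**(a)** *$H(y,\eta)$ is computed algebraically from $\eta$, $Q(y,\eta,1)$, and the values and first derivatives of $C,\rho,G$ at $(y,0)$. Thus it involves first derivatives of the material parameters and, through the coordinates, second derivatives of $S$.*

*Let $\varphi$ be a smooth real solution of $c_R(y,\varphi'(y))=1$ on an open set $\Omega$. Evaluate $N$, $H$ and $V=\partial c_R/\partial\eta$ at $\eta=\varphi'(y)$. Call the integral curves of $V$ rays, and put*
$$
\mathcal T=V^\alpha\partial_\alpha+\tfrac12\operatorname{div}V+H,\qquad \operatorname{div}V=\partial_\alpha V^\alpha .
$$
*Let $W_0\in C^\infty(\Omega;\mathbb C^3)$ solve $\mathcal TW_0=0$ and lie in $N$ at one point of each ray. Then:*

**(b)** *$W_0(y)\in N(y)$ for all $y\in\Omega$.*

**(c)** *There are profiles $U_n(y,z)$ with $U_0(y,0)=W_0(y)$ such that*
$$
u\sim e^{i\omega(\varphi(y)-t)}\sum_{n\ge0}\omega^{-n}U_n(y,\omega r) \tag{2}
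$$
*solves (1) to all orders as $\omega\to\infty$. It is nonzero if $W_0\not\equiv0$. The profiles exist over every relatively compact open subset of $\Omega$. They exist over all of $\Omega$ if $\mathcal T$ is surjective on smooth sections of $N$, as it is when some smooth transversal curve meets every ray exactly once.*

Hansen's amplitudes are $U_{-n}=i^nU_n$, and his solutions are asymptotic in the same sense. He leaves the domain implicit. His proof solves inhomogeneous transport equations on it, which is the surjectivity condition in (c).

## 2. Earlier work and what is new

The half-space theory is due to Barnett and Lothe [LB, BL]. Their uniqueness theorem rests on the positivity of $\operatorname{Re}Z$, obtained from an integral identity in Stroh's formalism. Mielke and Fu [MF] simplified the proof by means of a Riccati equation. Kamotskii and Kiselev [KK] treated the half-space by variational spectral theory.

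For curved anisotropic bodies, Nomofilov [N] used complex rays, and Babich and Kirpichnikova [BK] found formulas for the amplitude and the Berry phase. (For these two papers I follow the account in [H].) Hansen [H], building on [H2], gave the self-contained proof of the theorem that serves here as the point of comparison. Later constructions for finely layered media [HINZ] and for isotropic media [Z] also use pseudodifferential operators.

Our outer scheme is classical: stretch the depth and impose a solvability condition at each order, as in Bretherton [B] and Woodhouse [W]. That scheme alone does not prove the theorem. One must also show that the frozen problem has a simple, smoothly varying mode, that it can be solved with exponential decay even at multiple roots of $\det A(s)$, and that the solvability condition has the stated algebraic form.

The contribution of this paper is a short derivation of all these facts from a single Hermitian form, with no half-space theory taken as input.

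| Ingredient of [H] | Replacement |
|---|---|
| Riccati equation and Barnett–Lothe integral identity | Reflection (Lemma 1) |
| Spectral factorization theorem | Counting decaying solutions (Lemma 2) |
| Pseudodifferential factorization of (1) to all orders | Variation of constants (Lemma 4) |
| Real principal type systems and subprincipal symbols | The product rule (Lemma 5) |

Lemma 1 is an energy version of the positivity of $\operatorname{Re}Z$. I have not seen its reflection proof in the literature. The dimension count in Lemma 3 adapts that of Barnett and Lothe.

The statement also improves slightly on that of [H]. Strong ellipticity suffices, and $H$ requires no second derivatives of $C$ or $\rho$.

## 3. The frozen problem

Throughout this section $(y,\eta,c)$ is subsonic. From now on $\xi_\alpha=\eta_\alpha$ and $\xi_3=D$. Integrals without limits are over $0<z<\infty$. Define Hermitian forms on profiles by
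$$
m(U,\Psi)=\int\Psi^*MU\,dz,\qquad a(U,\Psi)=\int(\xi_j\Psi)^*A^{j\ell}\xi_\ell U\,dz-c^2m(U,\Psi).
$$

We treat the interior equation and the boundary condition together. For a pair $(F,f)$ consisting of a profile and a vector, put
$$
\langle(F,f),\Psi\rangle=\int\Psi^*F\,dz+\Psi(0)^*f .
$$
For every profile $\Sigma$, integration by parts gives
$$
\big\langle(D\Sigma,-i\Sigma(0)),\Psi\big\rangle=\int(D\Psi)^*\Sigma\,dz. \tag{3}
$$
Hence the operator $\mathcal L_0U=\big(A(D)U,\,-iA^{3\ell}\xi_\ell U|_{z=0}\big)$ satisfies
$$
\langle\mathcal L_0U,\Psi\rangle=a(U,\Psi). \tag{4}
$$
A *mode* is a nonzero profile $\Phi$ with $\mathcal L_0\Phi=0$. By (4), a mode satisfies $a(\Phi,\cdot)=a(\cdot,\Phi)=0$.

**Lemma 1.** *If $U\ne0$ is a profile and $U(0)$ is real, then $a(U,U)>0$.*

*Proof.* Extend $U$ to the whole line by $U(-z)=\overline{U(z)}$. The extension is continuous at $0$, so its distributional derivative is in $L^2(\mathbb R)$. It satisfies $(\xi_jU)(-z)=\overline{(\xi_jU)(z)}$ for $j=1,2,3$. The integrand of $a(U,U)$ is real and has real coefficients, so it is even in $z$. By Plancherel's formula,
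$$
2a(U,U)=\frac1{2\pi}\int_{-\infty}^{\infty}\hat U(s)^*A(s)\hat U(s)\,ds>0.\qquad\square
$$

We shall use Sylvester's observation: *if $K_1$ and $K_2$ have no common eigenvalue, then $X\mapsto XK_1-K_2X$ is invertible.* Indeed, let $\chi$ be the characteristic polynomial of $K_1$. If $XK_1=K_2X$, then $\chi(K_2)X=X\chi(K_1)=0$, so $X=0$.

**Lemma 2.** *The decaying solutions of $A(D)U=0$ are $e^{izQ}v$, $v\in\mathbb C^3$, for a unique matrix $Q$. It is smooth in $(y,\eta,c)$, and*
$$
A_0Q^2+A_1Q+A_2=0,\qquad A(s)=A_0(s-P)(s-Q), \tag{5}
$$
*where $P=-Q-A_0^{-1}A_1$. The eigenvalues of $Q$ lie in the open upper half-plane, and those of $P$ in the open lower half-plane. The matrix $Z$ is Hermitian, and $\mathcal L_0(e^{izQ}v)=(0,Zv)$.*

*Proof.* The real sextic $\det A(s)$ has no real root, so it has three roots in each half-plane, counted with multiplicity. The decaying solutions therefore form a three-dimensional space. If one of them has $U(0)=0$, then $a(U,U)=0$ by (4), and $U=0$ by Lemma 1. So $U\mapsto U(0)$ is an isomorphism from this space onto $\mathbb C^3$.

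Define $Q$ by $DU(0)=QU(0)$. The space is invariant under translation, so $DU=QU$ and $U=e^{izQ}U(0)$. Decay places the eigenvalues of $Q$ in the upper half-plane. The equation $A(D)U=0$ gives the first identity in (5), and the second follows by multiplying out. Taking determinants shows that the eigenvalues of $P$ are the three remaining roots.

The derivative of $A_0Q^2+A_1Q+A_2$ with respect to $Q$ is the invertible map
$$
X\mapsto A_0(XQ-PX). \tag{6}
$$
By the implicit function theorem, $Q$ continues to a smooth solution of the quadratic equation for nearby parameters. The exponential of this continuation still gives decaying solutions, so the continuation is $Q$.

The formula for $\mathcal L_0(e^{izQ}v)$ is the definition of $Z$. By (4), $v^*Zv=a(e^{izQ}v,e^{izQ}v)$ is real for every $v$, so $Z$ is Hermitian. $\square$

The modes are thus the functions $e^{izQ}w$ with $0\neq w\in\ker Z$.

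**Lemma 3.** *For $(y,\eta)\in\mathcal R$, the subsonic root $c_R$ is unique and $\dim N=1$. The set $\mathcal R$ is open and conic. The function $c_R$ is smooth and positively homogeneous of degree one in $\eta$. Locally on $\mathcal R$ there is a smooth mode $\Phi=e^{izQ}w$ with $m(\Phi,\Phi)=1$.*

*Proof.* Let $\Phi_1,\Phi_2$ be modes with speeds $c_1\le c_2$, and let $U=\lambda_1\Phi_1+\lambda_2\Phi_2$. For the form $a$ with $c=c_2$,
$$
a(U,U)=|\lambda_1|^2a(\Phi_1,\Phi_1)=|\lambda_1|^2(c_1^2-c_2^2)\,m(\Phi_1,\Phi_1)\le0 .
$$
The condition $\operatorname{Im}U(0)=0$ consists of three real linear equations in four real unknowns, so it has a solution $(\lambda_1,\lambda_2)\ne0$. For this solution Lemma 1 forces $U=0$. Hence the modes are proportional, $\lambda_1\neq0$, and the display gives $c_1=c_2$.

At a root, zero is therefore a simple eigenvalue of $Z$. It continues to a smooth real eigenvalue $\lambda(y,\eta,c)$ with a smooth unit eigenvector $v$. We have $\lambda=a(U,U)$ for $U=e^{izQ}v$. At the root $U$ is a mode, so
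$$
\partial_c\lambda=-2c\,m(U,U)\ne0.
$$
The implicit function theorem shows that $\mathcal R$ is open and $c_R$ is smooth. Normalizing $U$ at $c=c_R$ gives $\Phi$. Finally, for $\tau>0$ the profile $\Phi(\tau z)$ is a mode for the subsonic triple $(y,\tau\eta,\tau c_R)$. $\square$

Let a prime denote a partial derivative in $y$ or $\eta$. Differentiating $a(\Psi,\Phi)=0$ with $c=c_R(y,\eta)$ gives, for every profile $\Psi$,
$$
a'(\Psi,\Phi)=2c_Rc_R'\,m(\Psi,\Phi)-a(\Psi,\Phi'). \tag{7}
$$
Here $a'$ is the form obtained by differentiating the coefficients of $a$ at fixed $c$.

For $c=c_R$ and a pair $R=(F,f)$, define the *obstruction*
$$
\kappa(R)=\tfrac i2\langle R,\Phi\rangle\,w\in N .
$$
It does not depend on the phase of $\Phi$, so it is defined on all of $\mathcal R$. By (4), $\kappa(\mathcal L_0U)=0$ for every profile $U$.

**Lemma 4.** *If $\kappa(R)=0$, then $\mathcal L_0U=R$ for some profile $U$. This also holds with smooth dependence on parameters.*

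*Proof.* Put
$$
F_1(z)=-i\int_0^\infty e^{-isP}A_0^{-1}F(z+s)\,ds,\qquad \tilde U(z)=i\int_0^ze^{i(z-s)Q}F_1(s)\,ds .
$$
These are profiles, because $e^{-isP}$, $e^{isQ}$ and all their derivatives decay exponentially as $s\to+\infty$. They satisfy $(D-P)F_1=A_0^{-1}F$ and $(D-Q)\tilde U=F_1$. By (5), $A(D)\tilde U=F$.

Thus $R-\mathcal L_0\tilde U=(0,f_1)$ for some vector $f_1$. This pair has zero obstruction, so $w^*f_1=0$. Since $Z$ is Hermitian with kernel $\mathbb Cw$, there is a unique $v\perp w$ with $Zv=f_1$. It equals $(Z+ww^*)^{-1}f_1$, so it is smooth. Take $U=\tilde U+e^{izQ}v$. $\square$

## 4. The transport equation

Now set $\eta=\varphi'(y)$ and $c=1$. The symbol $\partial_\alpha$ denotes the total derivative after this substitution. Subscripts $y^\alpha$ and $\eta_\alpha$ denote partial derivatives before it. We write $\varphi_{\alpha\beta}=\partial_\alpha\partial_\beta\varphi$.

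Put $h=1/\omega$, $z=\omega r$ and $u=e^{i\omega(\varphi-t)}U(y,z)$. Then $-ih\partial_j$ acts on $U$ as $\pi_j$, where $\pi_\alpha=\eta_\alpha-ih\partial_\alpha$ and $\pi_3=D$. Multiplied by $h^2$ and $-h$ respectively, the two equations (1) become $\mathcal LU=0$, where
$$
\mathcal LU=\big((\pi_j-ih\Gamma_j^T)\Sigma^j-MU,\ -i\Sigma^3|_{z=0}\big),\qquad \Sigma^j=A^{j\ell}(\pi_\ell+ih\Gamma_\ell)U .
$$
The coefficients are evaluated at $(y,hz)$. Taylor expansion gives a formal series $\mathcal L\sim\sum_k h^k\mathcal L_k$, with $\mathcal L_0$ as in Section 3. Each $\mathcal L_k$ is a differential operator with coefficients polynomial in $z$, so it maps profiles to pairs.

By (3), as a formal series,
$$
\langle\mathcal LU,\Psi\rangle=\int\Big[(\xi_j\Psi+ih\Gamma_j\Psi)^*\Sigma^j-ih\,\Psi^*\partial_\alpha\Sigma^\alpha-\Psi^*MU\Big]dz .
$$
The coefficient of $h$, with all matrices now evaluated at $r=0$, is
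$$
\begin{aligned}
\langle\mathcal L_1U,\Psi\rangle=\int\Big[&-i(\xi_j\Psi)^*A^{j\alpha}\partial_\alpha U-i\Psi^*\partial_\alpha(A^{\alpha j}\xi_jU)\\
&+i(\xi_j\Psi)^*A^{j\ell}\Gamma_\ell U-i(A^{j\ell}\Gamma_\ell\Psi)^*\xi_jU\\
&+z(\xi_j\Psi)^*(\partial_rA^{j\ell})\xi_\ell U-z\Psi^*(\partial_rM)U\Big]dz .
\end{aligned}
$$

To group these terms, introduce the Hermitian forms $a^\alpha=\partial a/\partial\eta_\alpha$. Explicitly,
$$
\begin{aligned}
a^\alpha(U,\Psi)&=\int\big[(\xi_j\Psi)^*A^{j\alpha}U+\Psi^*A^{\alpha j}\xi_jU\big]dz,\\
(\partial_\alpha a^\alpha)(U,\Psi)&=\int\big[(\xi_j\Psi)^*(\partial_\alpha A^{j\alpha})U+\Psi^*(\partial_\alpha A^{\alpha j})\xi_jU+2\varphi_{\alpha\beta}\Psi^*A^{\alpha\beta}U\big]dz .
\end{aligned}
$$
The product rule, applied to $\partial_\alpha(A^{\alpha j}\xi_jU)$, now gives
$$
\langle\mathcal L_1U,\Psi\rangle=-i\,a^\alpha(\partial_\alpha U,\Psi)-\tfrac i2(\partial_\alpha a^\alpha)(U,\Psi)+b(U,\Psi). \tag{8}
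$$
Here, with $J^j=A^{j\ell}\Gamma_\ell+\frac12\partial_\alpha A^{j\alpha}$,
$$
b(U,\Psi)=\int\Big[i(\xi_j\Psi)^*J^jU-i(J^j\Psi)^*\xi_jU+z(\xi_j\Psi)^*(\partial_rA^{j\ell})\xi_\ell U-z\Psi^*(\partial_rM)U\Big]dz .
$$
The form $b$ is Hermitian and depends only on $(y,\eta)$.

Write $\{c_R,f\}=(c_R)_{\eta_\alpha}f_{y^\alpha}-(c_R)_{y^\alpha}f_{\eta_\alpha}$. On $\{c_R=1\}$, define a real function $\gamma$ and the matrix $H$ by
$$
\begin{aligned}
\gamma&=\tfrac12b(\Phi,\Phi)+\tfrac12\operatorname{Im}a^\alpha(\Phi_{y^\alpha},\Phi)-(c_R)_{y^\alpha}\operatorname{Im}m(\Phi_{\eta_\alpha},\Phi),\\
H&=\big(i\gamma w-\{c_R,w\}\big)\frac{w^*}{w^*w}.
\end{aligned} \tag{9}
$$
By (7), $a^\alpha(\Phi,\Phi)=2(c_R)_{\eta_\alpha}$ on this set. Replacing $\Phi$ by $e^{i\theta(y,\eta)}\Phi$ therefore adds $\{c_R,\theta\}$ to $\gamma$ and leaves $H$ unchanged. So $H$ is globally defined and smooth.

**Lemma 5.** *For a smooth section $W$ of $N$, written locally as $\psi w$,*
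$$
\kappa\big(\mathcal L_1(e^{izQ}W)\big)=\big(V^\alpha\partial_\alpha\psi+\tfrac12(\operatorname{div}V)\psi+i\gamma\psi\big)w=\mathcal TW. \tag{10}
$$

*Proof.* Taking the divergence of $a^\alpha(\Phi,\Phi)=2V^\alpha$ gives
$$
\operatorname{Re}a^\alpha(\partial_\alpha\Phi,\Phi)+\tfrac12(\partial_\alpha a^\alpha)(\Phi,\Phi)=\operatorname{div}V .
$$
Since $e^{izQ}W=\psi\Phi$, we apply (8) to $U=\psi\Phi$ and $\Psi=\Phi$, and obtain
$$
\langle\mathcal L_1(\psi\Phi),\Phi\rangle=-2iV^\alpha\partial_\alpha\psi-i(\operatorname{div}V)\psi+\big[b(\Phi,\Phi)+\operatorname{Im}a^\alpha(\partial_\alpha\Phi,\Phi)\big]\psi .
$$
For the first equality in (10), it remains to show that the bracket equals $2\gamma$.

We have $\partial_\alpha\Phi=\Phi_{y^\alpha}+\varphi_{\alpha\beta}\Phi_{\eta_\beta}$. Differentiating the eikonal equation gives $V^\alpha\varphi_{\alpha\beta}=-(c_R)_{y^\beta}$. Hence, by (7),
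$$
\varphi_{\alpha\beta}\,a^\alpha(\Phi_{\eta_\beta},\Phi)=-2(c_R)_{y^\beta}\,m(\Phi_{\eta_\beta},\Phi)-\varphi_{\alpha\beta}\,a(\Phi_{\eta_\beta},\Phi_{\eta_\alpha}).
$$
The last sum is real, because $a$ is Hermitian and $\varphi_{\alpha\beta}$ is real and symmetric. So the bracket is $2\gamma$.

The differentiated eikonal equation also gives $V^\alpha\partial_\alpha w=\{c_R,w\}$. With the definition of $H$, this proves the second equality. $\square$

## 5. Proof of the theorem

### Part (b)

Consider $\mathcal TW=Y$ along a ray, where $Y$ takes values in $N$. Near any time, and for any initial value in $N$ at that time, the scalar equation in (10) supplies a solution with values in $N$. By uniqueness for linear ordinary differential equations, the set of times at which a given solution lies in $N$ is open. It is also closed. So a solution that lies in $N$ once does so along the whole ray. The case $Y=0$ is (b).

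### Part (c)

**The recursion.** Suppose first that $\mathcal T$ is surjective on smooth sections of $N$. We must solve
$$
\mathcal L_0U_n+R_n=0\quad(n\ge0),\qquad R_n=\sum_{k=1}^n\mathcal L_kU_{n-k}. \tag{11}
$$
Take $U_0=e^{izQ}W_0$. By (b), it solves (11) for $n=0$. By Lemma 5, $\kappa(R_1)=\mathcal TW_0=0$.

Suppose that $U_0,\dots,U_{n-1}$ have been chosen and that $\kappa(R_n)=0$. Lemma 4 gives a profile $\tilde U_n$ with $\mathcal L_0\tilde U_n=-R_n$. For every section $W_n$ of $N$, the profile
$$
U_n=\tilde U_n+e^{izQ}W_n
$$
then solves (11). By Lemma 5,
$$
\kappa(R_{n+1})=\mathcal TW_n+\kappa\Big(\mathcal L_1\tilde U_n+\sum_{k=2}^{n+1}\mathcal L_kU_{n+1-k}\Big).
$$
Choose $W_n$ to make this zero. This completes the induction.

**The error.** The Taylor remainders of order $k$ of the coefficients are $O((hz)^k)$, and the decay of the profiles absorbs powers of $z$. Thus (11) gives
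$$
\mathcal L\sum_{k\le n}h^kU_k=O(h^{n+1})
$$
with all derivatives in $(y,z)$, uniformly for $(y,hz)$ in compact subsets of the coordinate neighbourhood. The corresponding partial sum of (2) satisfies the two equations (1) with errors $O(\omega^{1-n})$ and $O(\omega^{-n})$. Each derivative in $(t,y,r)$ costs at most one factor of $\omega$. So (2) solves (1) to all orders. If a single function is wanted, Borel summation gives one with errors $O(\omega^{-\infty})$.

**The domain.** If a transversal curve meets every ray exactly once, solve $\mathcal TW=Y$ along the rays with zero data on that curve. The solution is smooth, and it lies in $N$ by the proof of (b).

For general $\Omega$, it suffices to solve $\mathcal TW=Y$ near a given compact set $E\subset\Omega$, since every step of the recursion can then be performed near $E$. We use the standard argument of [DH, §6.4]. By a partition of unity, we may suppose that $Y$ is supported in a sufficiently small neighbourhood of a point $y_0\in E$.

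Euler's identity gives $V^\alpha\partial_\alpha\varphi=c_R=1$. Since $\varphi$ is bounded on $E$, the ray from $y_0$ reaches a point $y_1\in\Omega\setminus E$, and it does not meet itself. Take a thin tube of rays around this arc, extended slightly at both ends. Solve in the tube with zero data at the incoming end. The solution lies in $N$ and vanishes near that end and near the sides. Cut it off near $y_1$, away from $E$, and extend it by zero.

### Part (a)

The integrals in (9) reduce to linear algebra. Suppose that a vector function $X$ satisfies $DX=KX$, where the constant matrix $K$ has its eigenvalues in the upper half-plane. Integrating the derivative of $XX^*$ shows that $\Lambda=\int XX^*dz$ satisfies
$$
K\Lambda-\Lambda K^*=iX(0)X(0)^*. \tag{12}
$$
By Sylvester's observation, this linear system determines $\Lambda$.

Fix a point of $\{c_R=1\}$, and let primes denote first partial derivatives as in (7).

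1. Find $w$ from $Zw=0$. Apply (12) to $X=e^{izQ}w$. This allows us to normalize $w$ and to compute $c_R'=\frac12a'(\Phi,\Phi)$.

2. Differentiate the quadratic equation in (5) with $c=c_R(y,\eta)$. Since the map (6) is invertible, the resulting linear system determines $Q'$, and hence $Z'$.

3. Since $H$ does not depend on the phase of $\Phi$, multiply $\Phi$ by $e^{i\theta}$, with $\theta$ affine and zero at the fixed point, so that all the numbers $m(\Phi',\Phi)$ are real there. Then
$$
D\Phi'=Q\Phi'+Q'\Phi,\qquad Z\Phi'(0)=-Z'w,\qquad 2m(\Phi',\Phi)=-m'(\Phi,\Phi).
$$
The first two equations determine $\Phi'$ up to a multiple of $\Phi$, and the third fixes that multiple. By (12) for $X=(\Phi,\Phi')$, they amount to a uniquely solvable linear system for $w'=\Phi'(0)$.

4. Since $D(z\Phi)=Q(z\Phi)-i\Phi$, the column $X=(\Phi,\Phi',z\Phi)$ satisfies $DX=KX$ for a known block triangular matrix $K$ with diagonal blocks $Q$. Every integral in (9) is a known linear combination of entries of the corresponding matrices $\Lambda$.

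These steps use only $\eta$, $Q$, and the values and first derivatives of $C,\rho,G$. This proves the theorem. $\blacksquare$

## 6. Remarks

**The transport equation is necessary.** Any solution of the form (2) satisfies (11). The equation for $n=0$ gives $U_0=e^{izQ}W_0$ with $W_0\in N$. Applying $\kappa$ to the equation for $n=1$ gives $\mathcal TW_0=0$. Hence every matrix $H$ for which the theorem holds agrees with (9) on $N$.

**There is no damping.** Hansen asks, at the end of [H, §9], for a better understanding of the coefficient in the scalar transport equation, and notes that a positive real part would cause damping. With the normalization $m(\Phi,\Phi)=1$, that coefficient is the purely imaginary number $i\gamma$. Thus (10) gives
$$
\operatorname{div}\big(m(U_0,U_0)\,V\big)=0.
$$
This is the conservation of energy along ray tubes familiar from [B, W]. The function $\gamma$ affects only the phase.

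**Several charts.** As in [H], we have worked in one chart of $S$. A change of chart multiplies tensor components and $\sqrt g$ by factors independent of $r$. The equations (11), the obstruction $\kappa$, and hence the action of $\mathcal T$ on sections of $N$ are therefore invariant. Local solutions from Lemma 4 can be patched by a partition of unity, because $\mathcal L_0$ contains no derivative in $y$. So the construction also applies when $\Omega$ is not contained in a chart.
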